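\documentclass[reqno,english]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\eqd}{\stackrel{d}{=}}
\newcommand{\Bin}{\mathrm{Bin}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{On the vibrational spectrum of nearly isostatic random networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the low-frequency spectrum of Parisi's mean-field spring network
near the isostatic point, in every fixed dimension $d\ge2$. The network is a
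random graph of bounded degree with independent random bond directions. Its
mean degree is $2d+\Delta$, where $\Delta\to0$. Under a balance condition on
the degrees, we find two different behaviors.

If all degrees are at least $d+2$, then the rescaled density of states
converges to the scaling function predicted by effective medium theory. In
particular, the crossover frequency is asymptotically proportional to
$|\Delta|$, the critical compression is proportional to $\Delta^2$, and at the
critical compression the limiting density vanishes quadratically at zero.

If a positive fraction of the vertices have degree $d+1$, then the linear law
fails. The crossover frequency is $|\Delta|^{(1+\sigma)/(2\sigma)+o(1)}$ for an
explicit $\sigma\in(0,1)$. For example, if $d=3$ and this fraction is $f$, then
$\sigma=\sqrt{1-2f}$.

The proofs combine an exact sum rule for the resolvent with an analysis of a
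scale-invariant recursion on Galton--Watson trees.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Maxwell \cite{Maxwell} observed that a large network of springs in $\R^d$ needs
mean degree at least $2d$ in order to be rigid. Networks that meet this count
exactly are called isostatic. They are central to the theory of amorphous
solids, because the contact network of a packing of soft spheres is isostatic
at the jamming transition \cite{OSLN}. Simulations \cite{OSLN,SLN} show a
strikingly simple spectrum near this point. If the mean degree is $2d+\Delta$,
then the density $D(\omega)$ of vibrational frequencies is roughly constant
above a crossover frequency $\omega_*\propto\Delta$, and small below it.

Wyart, Nagel and Witten \cite{WNW} explained this law by a variational argument.
Together with Silbert \cite{WSNW}, they argued that a compressive strain $p$
destabilizes the network at $p_c\propto\Delta^2$. Effective medium theory, an
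approximation scheme, makes sharper predictions \cite{Wyart,DLW,DLDLW}. In
particular, DeGiuli, Laversanne-Finot, D\"uring, Lerner and Wyart
\cite[Eq.~(4)]{DLDLW} obtained
\begin{equation}\label{eq:EMT}
D(\omega)\ \propto\
\frac{\omega\sqrt{\omega^2-\omega_0^2}}{\omega^2+\omega_*^2-\omega_0^2}
\quad(\omega>\omega_0),\qquad
\omega_*\propto\Delta,\qquad \omega_0^2\propto p_c-p .
\end{equation}
Franz, Parisi, Urbani and Zamponi \cite{FPUZ} found the same form for the
perceptron, which is a fully connected model.

Parisi \cite{Parisi} proposed a mean-field model that keeps both the dimension
and the degrees finite: a sparse random graph with independent random bond
directions. He conjectured that its spectrum has a gap, or a quasi-gap, that
closes at the isostatic point. Benetti, Parisi, Pietracaprina and Sicuro
\cite{BPPS} studied the model numerically with fluctuating degrees, and reported
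a gap proportional to $|\Delta|$ for $\Delta<0$. The model has been solved in the
limit $d\to\infty$, where the spectrum follows the Marchenko--Pastur law
\cite{Parisi,CKMZ,PC}. Pernici \cite{Pernici} added the strain, showed that it
translates the spectrum in this limit, and proposed the finite-dimensional
case for further study. To our knowledge, none of the above laws in $\Delta$ had
been proved for a sparse network in a fixed dimension. Here we prove
\eqref{eq:EMT} for Parisi's model when the minimum degree is at least $d+2$. We
also show that the law $\omega_*\propto|\Delta|$ is false in the presence of
vertices of degree $d+1$.

\medskip

Fix integers $d\ge2$ and $K\ge2d$. A \emph{degree distribution} is the law of a
random variable $X$ with values in $\{d+1,\dots,K\}$. We write $z=\E X$ and
$\Delta=z-2d$. Take a uniform random graph on $N$ vertices whose degrees lie in
this range and have limiting distribution $X$. Assign to its edges $e$
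independent uniform unit vectors $x_e\in\R^d$. For displacements
$u=(u_v)\in(\R^d)^N$, define symmetric matrices $L$ and $L^\perp$ by
\begin{equation}\label{eq:L}
\langle u,Lu\rangle=\sum_{e=vw}\big(x_e\cdot(u_v-u_w)\big)^2,\qquad
\langle u,L^\perp u\rangle=\sum_{e=vw}\big|(I-x_ex_e^T)(u_v-u_w)\big|^2 .
\end{equation}
The Hessian at compressive strain $p\in\R$ is $H_p=L-pL^\perp$, as in
\cite{DLDLW,Pernici}. Its eigenvalues are the squared frequencies. Give each
eigenvalue mass $1/N$. As $N\to\infty$ the resulting measure converges to a
deterministic measure $\mu_{X,p}$ of total mass $d$. We abbreviate
$\mu_X=\mu_{X,0}$.

We study $\mu_{X,p}$ as $X$ tends to a distribution $X_*$ of mean $2d$. We need a
condition on $X_*$ expressing that the constraints are spread evenly over the
network.

\begin{definition}\label{def:balanced}
A degree distribution $X_*$ is \emph{balanced} if $\E X_*=2d$,
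$(d+1)\P(X_*=d+1)<2$, and
\[
\phi(q):=\E\big(d-\Bin(X_*,q)\big)_+-d(1-q)^2<0\qquad\text{for all }0<q<1 .
\]
\end{definition}

The function $\phi$ is the one that governs the rigidity rank of random graphs
in \cite{Peled}. The constant $X_*\equiv2d$ is balanced. So is every degree
distribution of mean $2d$ that is a constant plus a binomial variable
(Claim~\ref{clm:balanced}).

Given $\kappa>0$ and $\delta\in\R$, let $\lambda_\delta=\delta^2/(16\kappa)$. Let
$\nu_\delta$ be the measure on $[0,\infty)$ that has an atom of mass
$\max(-\delta/2,0)$ at zero, and density
\[
\frac{\sqrt\kappa}{\pi}\,\frac{\sqrt{t-\lambda_\delta}}{t}
\qquad\text{for }t>\lambda_\delta .
\]

\begin{theorem}\label{thm:main}
Let $X_*$ be balanced, with $\P(X_*=d+1)=0$. There are constants
$\kappa,\gamma>0$, depending only on $d$ and $X_*$, with the following property.
Suppose that $X\to X_*$ through distributions on $\{d+2,\dots,K\}$, and that
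\[
\eps\downarrow0,\qquad \Delta/\eps\to\delta\in\R,\qquad p/\eps^2\to\varrho\in\R .
\]
Then
\[
\eps^{-1}\mu_{X,p}\big((-\infty,\eps^2t]\big)\ \longrightarrow\
\nu_\delta\big((-\infty,t+\gamma\varrho]\big)
\]
at every $t\in\R$ at which the right-hand side is continuous.
\end{theorem}

In terms of the frequency, the limiting density per vertex is
\[
D(\omega)=\frac{2\sqrt\kappa}{\pi}\,
\frac{\omega\sqrt{\omega^2-\omega_0^2}}{\omega^2+\omega_*^2-\omega_0^2},
\qquad \omega_*=\frac{|\Delta|}{4\sqrt\kappa},\qquad
\omega_0^2=\omega_*^2-\gamma p,
\]
which is \eqref{eq:EMT}. Taking $\eps=|\Delta|$ gives the following consequences.
\begin{enumerate}
\item Let $p=0$ and fix $\eta\in(0,1)$. The nonzero frequencies below
$(1-\eta)\omega_*$ have mass $o(|\Delta|)$, and those below $(1+\eta)\omega_*$
have mass of order $|\Delta|$. The product of $\omega_*$ and the plateau height
$2\sqrt\kappa/\pi$ is $|\Delta|/(2\pi)$, whatever $d$ and $X_*$ are.
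\item Let $\Delta>0$ and $p_c=\Delta^2/(16\kappa\gamma)$. The negative eigenvalues
have mass $o(\Delta)$ for $p\le p_c$, and mass of order $\Delta$ for
$p=(1+\eta)p_c$.
\item At $p=p_c$ the limiting density is
$\frac{2\sqrt\kappa}{\pi}\,\omega^2/(\omega^2+\omega_*^2)$.
\end{enumerate}
For $d=2$ the degree assumption forces $\Delta\ge0$, while for $d\ge3$ both signs
occur.

Theorem~\ref{thm:main} leaves room for a small number of modes inside the gap.
The next theorem shows that they do not affect the mean square thermal
displacement of a vertex, which is proportional to the integral of $1/\lambda$
over the nonzero modes.

\begin{theorem}\label{thm:compliance}
Let $X_*$ and $\kappa$ be as in Theorem~\ref{thm:main}. Suppose that $X\to X_*$
through distributions on $\{d+2,\dots,K\}$ with $\Delta\ne0$. Then
$\mu_X(\{0\})=\max(-\Delta/2,0)$ eventually, and
\[
\int_{(0,\infty)}\frac{d\mu_X(\lambda)}{\lambda}=\frac{2\kappa+o(1)}{|\Delta|}\,.
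\]
\end{theorem}

\medskip

We now allow vertices of degree $d+1$. To compare the two cases we use a
definition of the crossover frequency that does not refer to a limiting shape:
\[
\omega_\times(X)=\inf\big\{\omega>0:\ \mu_X([0,\omega^2])\ge|\Delta|\big\}.
\]
In the setting of Theorem~\ref{thm:main},
$\omega_\times=(c_\pm+o(1))|\Delta|$, where the constant $c_\pm>0$ depends on the
sign of $\Delta$. Let $\xi$ denote one coordinate of a uniform unit vector in
$\R^d$.

\begin{theorem}\label{thm:anomalous}
Let $X_*$ be balanced, with $\P(X_*=d+1)>0$. Let $\sigma\in(0,1)$ be the unique
solution of
\begin{equation}\label{eq:sigma}
\frac{d+1}{2}\,\P(X_*=d+1)\;\E|\xi|^{\sigma}\;\E|\xi|^{-\sigma}=1 .
\end{equation}
As $X\to X_*$ with $\Delta\neq0$,
\[
\omega_\times(X)=|\Delta|^{\frac{1+\sigma}{2\sigma}+o(1)} .
\]
Moreover, for every fixed $\eta>0$, if $X\to X_*$ and $\omega\downarrow0$ with
$|\Delta|\le\omega^{\frac{2\sigma}{1+\sigma}+\eta}$, then
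\[
\mu_X([0,\omega^2])=\omega^{\frac{2\sigma}{1+\sigma}+o(1)} .
\]
\end{theorem}

Thus the crossover exponent exceeds $1$ and varies continuously with $X_*$, and
the spectrum above the crossover is no longer flat. For $d=3$ the variable $\xi$
is uniform on $[-1,1]$, so
\[
\sigma=\sqrt{1-2\P(X_*=4)} .
\]
The three-dimensional simulations with fluctuating degrees in \cite{BPPS} use the
distribution $4+\mathrm{Poi}(2)$ at the isostatic point. It is unbounded, so it is
not covered by Theorem~\ref{thm:anomalous}, but its approximations
$4+\Bin(k,2/k)$ are. As $k\to\infty$ their crossover exponent tends to about
$1.09$, a value that is hard to tell from $1$ numerically.

\medskip

The proofs take place on the Galton--Watson tree that is the local limit of the
graph. Spectral methods on such limits were developed in \cite{BL,BLS}. Peled
\cite[Theorem 5.5]{Peled} computed the kernel dimension for generic frameworks on
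these trees by combining the Sherman--Morrison formula with the exchangeability
of the two sides of an edge. We use this technique twice. At nonzero spectral
parameter it gives an exact sum rule. Applied to a possibly degenerate limit, it
shows that the local compliances all live on a single scale.

After division by this scale, the compliances solve a homogeneous recursion that
was written down by Parisi \cite[Eq.~(23)]{Parisi}. If $X_*\ge d+2$, we prove that
its solution is unique up to scaling, using the sliding method known from
bistable traveling waves (see, e.g., \cite{Chen}). The sum rule then becomes a
quadratic equation for the resolvent, and compression is reached from tension by
analytic continuation. Vertices of degree $d+1$ add a linear term to the
recursion. It produces a heavy tail, as in the theorems of Kesten \cite{Kesten}
and Goldie \cite{Goldie}, and this changes the exponents.

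\medskip

Section~\ref{sec:prelim} collects notation and elementary estimates.
Section~\ref{sec:cavity} derives the cavity equations and the sum rule, and
Section~\ref{sec:critical} treats the homogeneous recursion. In
Section~\ref{sec:near} we find the asymptotics of the resolvent near the
isostatic point. The three theorems are deduced in Section~\ref{sec:applications},
and Section~\ref{sec:discussion} lists some open questions.

\section{Preliminaries}\label{sec:prelim}
Throughout, $x,x_0,x_1,\dots$ are independent uniform unit vectors in $\R^d$.
Inequalities between symmetric matrices refer to the positive semidefinite
order. Positive constants $c,C$ may depend on $d,K,X_*$ and on fixed exponents.

\subsection{The local limit}
Given $X$, define $Y$ by $\P(Y=k-1)=k\P(X=k)/z$. Then $Y\ge d$, and
\begin{equation}\label{eq:sizebias}
\E[Xh(X-1)]=z\,\E h(Y)\qquad\text{for every function }h .
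\end{equation}
Our random graphs converge locally in probability to the Galton--Watson tree in
which the root $o$ has $X$ children and every other vertex has $Y$ children. On
this tree, \eqref{eq:L} defines self-adjoint operators with
$0\le L,L^\perp\le2K$. The normalized trace of a power of $H_p$ is an average of a
bounded local function. Hence the method of moments shows that the eigenvalue
measures converge in probability to the measure given by
\[
\int h\,d\mu_{X,p}=\E\tr\,h(H_p)_{oo},
\]
where the subscript denotes the $d\times d$ block at the root. From now on we work
only on the tree.

\subsection{Balanced distributions}
Let $\E X_*=2d$, let $Y_*$ be the corresponding offspring distribution, and put
$\Phi(q)=\P(\Bin(Y_*,q)\ge d)$. Direct computation with \eqref{eq:sizebias} gives
\begin{equation}\label{eq:phi}
\begin{gathered}
\phi(0)=\phi(1)=0,\qquad \phi'(q)=2d\,(\Phi(q)-q),\\
\Phi'(0)=0,\qquad \Phi'(1)=d\,\P(Y_*=d)=\tfrac{d+1}{2}\,\P(X_*=d+1).
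\end{gathered}
\end{equation}

\begin{claim}\label{clm:balanced}
A degree distribution of mean $2d$ whose generating polynomial has only real
roots is balanced.
\end{claim}
\begin{proof}
Let $h(t)=\E t^{Y_*}$. Then $\Phi'(q)=q^{d-1}h^{(d)}(1-q)/(d-1)!$. By Rolle's
theorem the roots of $h^{(d)}$ are real, and they are nonpositive. So $\Phi'$ is
strictly log-concave on $(0,1)$, and $\{\Phi'>1\}$ is an interval bounded away
from $0$. The function $\Phi(q)-q$ vanishes at $0$ and $1$, and has integral zero
by \eqref{eq:phi}. If $\Phi'(1)\ge1$, it would decrease and then increase, and so
would be negative on $(0,1)$, which is impossible. Hence $\Phi'(1)<1$, and the
function decreases, increases and decreases again. It therefore changes sign
exactly once, from negative to positive. Thus $\phi<0$ on $(0,1)$.
\end{proof}

For balanced $X_*$ and $0\le\tau<1/2$, define
\[
\Lambda(\tau)=d\,\P(Y_*=d)\,\E|\xi|^{2\tau}\,\E|\xi|^{-2\tau}.
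\]
The product of the two expectations equals $\E\cosh(2\tau\log|\xi/\xi'|)$, where
$\xi'$ is an independent copy of $\xi$. It increases strictly from $1$ to $\infty$.
Since $\Lambda(0)<1$, equation \eqref{eq:sigma}, which reads $\Lambda(\sigma/2)=1$,
has a unique solution if $\P(X_*=d+1)>0$. Otherwise $\Lambda\equiv0$, and we set
$\sigma=1$.

\subsection{Three elementary estimates}
For a positive definite matrix $M$ and vectors $v$ and $n\ne0$, the
Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
v^TM^{-1}v\ \ge\ \frac{(v\cdot n)^2}{n^TMn}\,.
\end{equation}

\begin{claim}\label{clm:trace}
Let $k\ge d$ and $l=k-d+1$. Let $b_1,\dots,b_k$ be i.i.d.\ positive variables,
independent of the $x_i$, and let $M=\sum_{i\le k}x_ix_i^T/b_i$. For
$0<\tau<1/2$,
\[
\E(\tr M^{-1})^{l\tau}\le C\,(\E b_1^\tau)^l .
\]
\end{claim}
\begin{proof}
For $U\subset[k]$, let $V_U$ be the squared volume of the parallelepiped spanned by
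the vectors $x_i/\sqrt{b_i}$, $i\in U$. By the Cauchy--Binet formula,
\[
\tr M^{-1}=\sum_{|U|=d-1}V_U\Big/\sum_{|U|=d}V_U .
\]
If $|U|=d-1$ and $n_U$ is a unit normal to $\{x_i\}_{i\in U}$, then
$V_{U\cup\{j\}}=V_U\,(x_j\cdot n_U)^2/b_j$. Hence, by the AM--GM inequality,
\[
\tr M^{-1}\le\sum_{|U|=d-1}\Big(\sum_{j\notin U}\frac{(x_j\cdot n_U)^2}{b_j}\Big)^{-1}
\le\sum_{|U|=d-1}\ \prod_{j\notin U}\Big(\frac{b_j}{(x_j\cdot n_U)^2}\Big)^{1/l}.
\]
For each $U$, the variables $x_j\cdot n_U$ with $j\notin U$ are independent copies of
$\xi$, and $\E|\xi|^{-2\tau}<\infty$.
\end{proof}

\begin{claim}\label{clm:bootstrap}
Suppose that a tight family of nonnegative random variables $V$ satisfies
$\E V^2\le C(1+(\E V)^2)<\infty$. Then $\E V^2$ is bounded over the family.
\end{claim}
\begin{proof}
For every $t>0$ we have $\E V\le t+(\P(V>t)\,\E V^2)^{1/2}$, so
\[
\E V^2\le C(1+2t^2)+2C\,\P(V>t)\,\E V^2 .
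\]
Choose $t$ such that $\P(V>t)\le1/(4C)$ throughout the family.
\end{proof}

\section{The cavity equations}\label{sec:cavity}
Fix $y>0$ and $0\le\theta\le y$. The parameter $\theta=-p$ is a tension. Put
\[
G=\big((y+L+\theta L^\perp)^{-1}\big)_{oo},\qquad
g=\E\tr G=\int\frac{d\mu_{X,-\theta}(\lambda)}{\lambda+y}\,.
\]
Let $Q$ be defined like $G$, but on the tree whose root has $Y$ children. Both
matrices are positive definite, are at most $I/y$, and have rotation-invariant
laws. We write $G(\theta)$ and $Q(\theta)$ when the tension matters. Since
$0\le\theta L^\perp\le2Ky$,
\begin{equation}\label{eq:sandwich}
\frac{G(0)}{1+2K}\le G(\theta)\le G(0),\qquad
\frac{Q(0)}{1+2K}\le Q(\theta)\le Q(0).
\end{equation}

\subsection{The recursion}
An edge with direction $x$ has stiffness matrix $J=xx^T+\theta P$, where
$P=I-xx^T$. Suppose that it joins the root to a subtree whose own root block is
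$Q$. Eliminating this subtree by a Schur complement leaves at the root the matrix
\begin{equation}\label{eq:M}
M(Q,x)=J-J(Q^{-1}+J)^{-1}J=Q^{-1}-Q^{-1}(Q^{-1}+J)^{-1}Q^{-1}.
\end{equation}
Therefore, with independent copies $Q_i$ of $Q$,
\begin{equation}\label{eq:cavity}
G\eqd\Big(yI+\sum_{i\le X}M(Q_i,x_i)\Big)^{-1},\qquad
Q\eqd\Big(yI+\sum_{i\le Y}M(Q_i,x_i)\Big)^{-1}.
\end{equation}

For $\theta=0$ the Sherman--Morrison formula gives $M(Q,x)=xx^T/b$, where
\[
b=1+x^TQx .
\]
We call $b$ the \emph{compliance} of the branch. By rotation invariance, $b$ is
independent of $x$. Thus \eqref{eq:cavity} reduces to a scalar recursion, as in
\cite{Parisi}:
\begin{equation}\label{eq:scalar}
b\eqd1+x_0^T\Big(yI+\sum_{i\le Y}\frac{x_ix_i^T}{b_i}\Big)^{-1}x_0 .
\end{equation}
Here the $b_i$ are i.i.d.\ copies of $b$, independent of $Y$ and of the directions.

\subsection{The sum rule}
Let $Q,Q'$ be independent copies of $Q$, independent of $x$, and set
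\[
S=Q+Q',\qquad S_\theta=(S^{-1}+\theta P)^{-1},\qquad \Gamma=(S^{-1}+J)^{-1},
\qquad r=\frac z2\,\E\frac1{1+x^TS_\theta x}\,.
\]

\begin{lemma}\label{lem:sumrule}
We have
$\displaystyle r=\frac\Delta2+yg+\frac z2\,\theta\,\E\tr(P\Gamma)$.
\end{lemma}
\begin{proof}
Expand $d=\tr(GG^{-1})$ using \eqref{eq:cavity}, and apply \eqref{eq:sizebias}:
\[
d=yg+z\,\E\tr\big[(Q'^{-1}+M(Q,x))^{-1}M(Q,x)\big].
\]
If $J$ is invertible, then $M(Q,x)=(J^{-1}+Q)^{-1}$, and the matrix in brackets is
\[
Q'(J^{-1}+S)^{-1}=Q'J(I+SJ)^{-1}.
\]
The last expression is valid for singular $J$ as well, by continuity. Exchanging
$Q$ and $Q'$ does not change $S$. So we may replace $Q'$ by $S/2$ in the
expectation, which gives
\[
d=yg+\frac z2\,\E\tr(J\Gamma).
\]
Finally, $\tr(J\Gamma)=x^T\Gamma x+\theta\tr(P\Gamma)$. Since
$\Gamma=(S_\theta^{-1}+xx^T)^{-1}$, we have
$x^T\Gamma x=1-1/(1+x^TS_\theta x)$.
\end{proof}

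When $\theta=0$ we write
\[
m(y)=yg=\int\frac{y}{\lambda+y}\,d\mu_X(\lambda).
\]
With $b'$ an independent copy of $b$, the sum rule becomes
\begin{equation}\label{eq:mr}
r(y)=\frac z2\,\E\frac{1}{b+b'-1}=m(y)+\frac\Delta2 .
\end{equation}
This is a version of Maxwell's count at frequency $\sqrt y$. Our task is to find a
second relation between $m$ and $r$.

We record two bounds for later use. First, $\theta P\le yI\le2S^{-1}$, so
\begin{equation}\label{eq:Stheta}
S_\theta\ge S/3 .
\end{equation}
Second, let $G'$ and $G''$ be the diagonal blocks of
\[
\mathcal G=\begin{pmatrix}Q^{-1}+J&-J\\-J&Q'^{-1}+J\end{pmatrix}^{-1}.
\]
Each is distributed as $G$ on a tree whose root has $Y+1$ children. Their law
therefore has density at most $K$ with respect to that of $G$. By the Woodbury
identity, $\Gamma=(I,-I)\,\mathcal G\,(I,-I)^T$. Hence
\begin{equation}\label{eq:Gamma}
\Gamma\le2(G'+G'').
\end{equation}

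\section{The critical recursion}\label{sec:critical}
If the compliances are large and $y$ is very small, then \eqref{eq:scalar} formally
reduces to
\begin{equation}\label{eq:critical}
\beta\eqd\Psi(\beta_1,\dots,\beta_{Y_*}):=
x_0^T\Big(\sum_{i\le Y_*}\frac{x_ix_i^T}{\beta_i}\Big)^{-1}x_0 .
\end{equation}
A \emph{solution} is a law on $(0,\infty)$ that satisfies this equation, with the
$\beta_i$ i.i.d.\ and independent of everything else. The map $\Psi$ is
nondecreasing in each $\beta_i$ and homogeneous of degree one. In particular,
positive multiples of solutions are solutions. Existence is proved in
Lemma~\ref{lem:tight}, and here we address uniqueness.

\begin{claim}\label{clm:support}
Every solution has no atoms and has unbounded support. If $Y_*\ge d+1$, then also
$\P(\beta<t)>0$ for every $t>0$.
\end{claim}
\begin{proof}
The matrix in \eqref{eq:critical} is almost surely not a multiple of the identity.
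Given this matrix, $\Psi$ is a nonconstant quadratic form evaluated at a uniform
point of the sphere, so it has no atoms.

The variable $\Psi(1,\dots,1)$ is unbounded, since the $x_i$ can be arbitrarily
close to a hyperplane. By monotonicity and homogeneity, $\P(\beta\ge t)>0$ implies
$\P(\beta\ge2t)>0$.

If $Y_*\ge d+1$, then the largest eigenvalue of $\sum x_ix_i^T$ is at least
$(d+1)/d$. So for some $c<1$ we have $\Psi(1,\dots,1)\le c$ with positive
probability. Hence $\P(\beta\le t)>0$ implies $\P(\beta\le ct)>0$.
\end{proof}

\begin{claim}\label{clm:strong}
Let $Y_*\ge d+1$. Suppose that $\beta$ and $\tilde\beta$ are solutions with different
laws, and that $\beta$ stochastically dominates $\tilde\beta$. Then
$\P(\tilde\beta>t)<\P(\beta>t)$ for every $t>0$.
\end{claim}
\begin{proof}
Couple the inputs in independent pairs $\tilde\beta_i\le\beta_i$, and use the same
$Y_*$ and the same directions. Let $\tilde M\ge M$ be the two sums in
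\eqref{eq:critical}, and let $\tilde\Psi\le\Psi$ be the outputs. It suffices to show
that $\P(\tilde\Psi<t<\Psi)>0$.

With positive probability $\tilde\beta_1<\beta_1$ and $\beta_2<t$. On this event
$\tilde M\ne M$, and the largest eigenvalue of $M$ exceeds $1/t$. With positive
conditional probability, the directions $x_1,\dots,x_{Y_*}$ are so close to a
hyperplane that the smallest eigenvalue of $M$ is below $1/t$. Then $M^{-1}-tI$ is
indefinite, so its null cone spans $\R^d$. Hence some unit vector $v$ in this cone
lies outside the kernel of the positive semidefinite matrix
$M^{-1}-\tilde M^{-1}$. That is,
\[
v^T\tilde M^{-1}v<t=v^TM^{-1}v .
\]
Every local maximum of a quadratic form on the sphere is a global maximum, so $v$
is not a local maximum of the form $M^{-1}$. Thus $\tilde\Psi<t<\Psi$ for a nonempty
open set of vectors $x_0$ near $v$.
\end{proof}

\begin{theorem}\label{thm:unique}
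If $Y_*\ge d+1$, then any two solutions of \eqref{eq:critical} agree up to a
positive constant factor.
\end{theorem}
\begin{proof}
Let $\beta$ and $\tilde\beta$ be solutions. For $a>0$ put
\[
h(a)=\sup_{t>0}\big[\P(\tilde\beta/a>t)-\P(\beta>t)\big]\ \ge0 .
\]
As the laws have no atoms, $h$ is continuous, and the supremum is attained whenever
it is positive. Also, $h$ is nonincreasing, with limits $1$ at $0$ and $0$ at
$\infty$. The main step is to find a compact interval
$\mathcal I\subset(0,\infty)$, independent of $a$, such that
\begin{equation}\label{eq:compact}
\text{if }0<h(a)<1/(2K^2),\text{ then the supremum is attained in }\mathcal I .
\end{equation}

Write $h=h(a)$. Let $U_i$ be i.i.d.\ and uniform on $[0,1]$. Let $\beta_i$ be the
$U_i$-quantile of $\beta$, and let $\tilde\beta_i$ be the quantile of
$\tilde\beta/a$ at level $U_i-h$ modulo $1$. By the definition of $h$, we have
$\tilde\beta_i\le\beta_i$ unless $U_i\le h$, in which case we call $i$ bad. Let
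$\Psi$ and $\tilde\Psi$ be the outputs of \eqref{eq:critical} for these inputs and
common directions. They are distributed as $\beta$ and $\tilde\beta/a$.

Let $\Psi_i^-$ and $\Psi_i^+$ be the limits of $\Psi$ as $\beta_i\downarrow0$ and
$\beta_i\uparrow\infty$. Neither depends on $U_i$. Almost surely $\Psi_i^+<\infty$,
because at least $d$ terms of the sum remain. Also $\Psi_i^->0$ almost surely, by
\eqref{eq:CS} with $n\perp x_i$. Hence
\[
\chi(t):=\P(\Psi_1^-\le t<\Psi_1^+)\to0\qquad\text{as }t\to0\text{ or }t\to\infty .
\]
If no index is bad, then $\tilde\Psi\le\Psi$. If $i$ is the only bad index, then
$\Psi_i^-\le\Psi$ and $\tilde\Psi\le\Psi_i^+$. Therefore
\[
\P(\tilde\beta/a>t)-\P(\beta>t)\le\P(\Psi\le t<\tilde\Psi)\le Kh\,\chi(t)+K^2h^2 .
\]
Choose $\mathcal I$ so that $K\chi\le1/2$ outside it. For $t\notin\mathcal I$ and
$0<h<1/(2K^2)$, the right-hand side is less than $h$. This proves
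\eqref{eq:compact}.

By Claim~\ref{clm:support}, for large $a$ we have
$\P(\tilde\beta/a>t)<\P(\beta>t)$ on all of $\mathcal I$. So \eqref{eq:compact}
forces $h(a)=0$ for large $a$. Let $a_*>0$ be the smallest zero of $h$. Then $\beta$
stochastically dominates $\tilde\beta/a_*$. Suppose that their laws differ. By
Claim~\ref{clm:strong}, the strict inequality holds on $\mathcal I$ for $a=a_*$. By
compactness it also holds for $a$ slightly smaller than $a_*$. For such $a$ we have
$0<h(a)<1/(2K^2)$, which contradicts \eqref{eq:compact}.
\end{proof}

\section{The resolvent near the isostatic point}\label{sec:near}
Throughout this section $X_*$ is balanced. We consider an arbitrary sequence of
parameters with $X\to X_*$ and $y\to0$, and suppress its index. No relation between
$\Delta$ and $y$ is assumed. The compliance $b$ always refers to $\theta=0$.

\subsection{A single scale}
\begin{lemma}\label{lem:tight}
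There are numbers $s$, with $s\to\infty$ and $ys\to0$, such that $\hat b=b/s$ is
tight in $(0,\infty)$. Every subsequential limit of $\hat b$ solves
\eqref{eq:critical}.
\end{lemma}
\begin{proof}
Since $\Phi'(0)=0$, we can fix $\ell\in(0,1)$ with $\Phi(q)<q$ on $(0,\ell]$. Let $s$
be an $\ell$-quantile of $b$, so that $1\le s\le1+1/y$. Pass to a subsequence along
which
\[
1/s\to\alpha\in[0,1],\qquad ys\to\zeta\in[0,1],\qquad
\hat b\to\beta\ \text{ in law on }[0,\infty].
\]
Then $\P(\beta<1)\le\ell\le\P(\beta\le1)$, and $\alpha\zeta=\lim y=0$. We must show
that $\alpha=\zeta=0$ and that $0<\beta<\infty$ almost surely. In terms of $\hat b$,
the recursion \eqref{eq:scalar} reads
\begin{equation}\label{eq:rescaled}
\hat b\eqd\frac1s+x_0^T\Big(ysI+\sum_{i\le Y}\frac{x_ix_i^T}{\hat b_i}\Big)^{-1}x_0 .
\end{equation}
By Skorokhod's theorem we may assume that $Y\to Y_*$ and $\hat b_i\to\beta_i$ almost
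surely on the right-hand side.

Let $q_0=\P(\beta=0)\le\ell$. If fewer than $d$ of the $\beta_i$ vanish, apply
\eqref{eq:CS} with $n$ orthogonal to the corresponding $x_i$. It shows that the
right-hand side of \eqref{eq:rescaled} almost surely stays bounded away from zero.
Hence $q_0\le\Phi(q_0)$, and so $q_0=0$.

The matrix in \eqref{eq:rescaled} therefore converges to
$M=\zeta I+\sum_{i\le Y_*}x_ix_i^T/\beta_i$, where $1/\infty=0$. Put
$\beta^\circ=x_0^TM^{-1}x_0$ if $M$ is invertible, and $\beta^\circ=\infty$ otherwise.
In the singular case we use \eqref{eq:CS} with $n\in\ker M$, and we obtain
\begin{equation}\label{eq:limit}
\beta\eqd\alpha+\beta^\circ .
\end{equation}
Let $q=\P(\beta<\infty)\ge\ell$.

Now consider $\bar M=\zeta I+\sum_{i\le X_*}x_ix_i^T/\beta_i$ and its pseudoinverse
$\bar M^+$. We have
\[
\rank\bar M=\tr(\bar M^+\bar M)
=\zeta\tr\bar M^++\sum_{i:\,\beta_i<\infty}\frac{x_i^T\bar M^+x_i}{\beta_i}\,.
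\]
Let $\beta_i^\circ$ be defined like $\beta^\circ$, from the vector $x_i$ and the matrix
$\bar M-x_ix_i^T/\beta_i$. If this matrix is invertible, then the $i$th summand is
$\beta_i^\circ/(\beta_i^\circ+\beta_i)$ by the Sherman--Morrison formula. If it is
singular, then $x_i$ is almost surely outside its range, and the summand is $1$. Let
$\beta'$ be an independent copy of $\beta$. By \eqref{eq:sizebias} and
\eqref{eq:limit}, the expectation of the sum is
\[
2d\Big(q(1-q)+
\E\Big[\frac{\beta'-\alpha}{\beta+\beta'-\alpha};\ \beta,\beta'<\infty\Big]\Big).
\]
Symmetrizing in $\beta$ and $\beta'$ gives
\begin{equation}\label{eq:rank}
\E\rank\bar M=\E[\zeta\tr\bar M^+]+d(2q-q^2)
-d\,\E\Big[\frac{\alpha}{\beta+\beta'-\alpha};\ \beta,\beta'<\infty\Big].
\end{equation}

If $\zeta>0$, then $\alpha=0$, $q=1$ and $\rank\bar M=d$. So \eqref{eq:rank} gives
$\E\tr\bar M^{-1}=0$, which is absurd. Hence $\zeta=0$. Then $\rank\bar M$ is
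distributed as $\min(d,\Bin(X_*,q))$, whose mean is $d(2q-q^2)-\phi(q)$. Thus
\eqref{eq:rank} becomes
\[
\phi(q)=d\,\E\Big[\frac{\alpha}{\beta+\beta'-\alpha};\ \beta,\beta'<\infty\Big]\ge0 .
\]
Since $q>0$ and $X_*$ is balanced, $q=1$. Then $\phi(q)=0$, and so $\alpha=0$. Now
\eqref{eq:limit} is exactly \eqref{eq:critical}.
\end{proof}

\subsection{Moment bounds}
When $Y=d$, let $n_i$ be a unit normal to the $d-1$ vectors $x_j$ with
$j\in[d]\setminus\{i\}$, and set
\[
f_i=\frac{x_0\cdot n_i}{x_i\cdot n_i}\,.
\]
Then $x_0=\sum_if_ix_i$, and each $f_i$ is a ratio of two independent copies of $\xi$.
Moreover,
\begin{equation}\label{eq:linear}
x_0^T\Big(\sum_{i\le d}\frac{x_ix_i^T}{\hat b_i}\Big)^{-1}x_0
=\sum_{i\le d}f_i^2\,\hat b_i .
\end{equation}

\begin{lemma}\label{lem:moments}
The moments $\E\hat b^{-2/3}$ are bounded along the sequence. So are the moments
$\E\hat b^{\tau}$, for each fixed $0<\tau<\sigma/2$.
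\end{lemma}
\begin{proof}
All these moments are finite, since $1\le b\le1+1/y$.

For the positive moment we use \eqref{eq:rescaled} and the subadditivity of
$t\mapsto t^\tau$. On the event $Y=d$ we apply \eqref{eq:linear}. On the event
$Y\ge d+1$ we keep only $d+1$ terms of the sum, and apply Claim~\ref{clm:trace} with
exponent $\tau/2$. This gives
\[
\E\hat b^\tau\le1+(\Lambda(\tau)+o(1))\,\E\hat b^\tau+C\,(\E\hat b^{\tau/2})^2 .
\]
Since $\Lambda(\tau)<1$, Claim~\ref{clm:bootstrap} applies to $V=\hat b^{\tau/2}$.

For the negative moment, let $w_i=\max(1,1/\hat b_i)$. Let $w_j\ge w_k$ be the two
largest of $w_1,\dots,w_Y$. We may assume that $ys\le1$. Apply \eqref{eq:CS} twice:
with $n=x_0$, and with $n$ the projection of $x_0$ onto $x_j^\perp$. The right-hand
side $\hat b_0$ of \eqref{eq:rescaled} then satisfies
\[
\frac1{\hat b_0}\le Kw_j\qquad\text{and}\qquad
\frac1{\hat b_0}\le\frac{Kw_k}{1-(x_0\cdot x_j)^2}\,.
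\]
Multiply these bounds and take cube roots. The indices $j,k$ are independent of the
directions, and $\E(1-\xi^2)^{-1/3}<\infty$ for $d\ge2$. Hence
\[
\E\hat b^{-2/3}\le C\,(\E w_1^{1/3})^2\le C\big(1+(\E\hat b^{-1/3})^2\big),
\]
and Claim~\ref{clm:bootstrap} applies to $V=\hat b^{-1/3}$.
\end{proof}

Since $b+b'-1\ge\sqrt{bb'}$, it follows that
\begin{equation}\label{eq:UIr}
\E\Big(\frac{s}{b+b'-1}\Big)^{4/3}\le C .
\end{equation}
Also, $G(0)/s$ is at most the inverse of $\sum_{i\le X}x_ix_i^T/\hat b_i$. Fix
$0<\tau<\sigma/2$. By Claim~\ref{clm:trace} with $k=d+1$ and with $k=d+2$,
\begin{equation}\label{eq:UIG}
\E\Big(\frac{\tr G(0)}{s}\Big)^{2\tau}\le C,\qquad\text{and}\qquad
\E\Big(\frac{\tr G(0)}{s}\Big)^{3\tau}\le C\ \ \text{ if }X\ge d+2 .
\end{equation}

\subsection{Minimum degree at least $d+2$}
Assume that $X\ge d+2$ along the sequence. Then $Y_*\ge d+1$ and $\sigma=1$. Fix a
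solution $\beta$ of \eqref{eq:critical}, and define
\[
\hat G=\Big(\sum_{i\le X_*}\frac{x_ix_i^T}{\beta_i}\Big)^{-1},\qquad
\hat Q=\Big(\sum_{i\le Y_*}\frac{x_ix_i^T}{\beta_i}\Big)^{-1},\qquad
\hat\Gamma=\hat S-\frac{\hat Sxx^T\hat S}{x^T\hat Sx}\,.
\]
Here $\hat S$ is the sum of two independent copies of $\hat Q$, and is independent of
$x$. The constants in Theorem~\ref{thm:main} are
\begin{equation}\label{eq:constants}
\kappa=d\,\E[\tr\hat G]\;\E\frac1{\beta+\beta'}\,,\qquad
\gamma=d\,\frac{\E\tr\hat\Gamma}{\E\tr\hat G}\,.
\end{equation}
They do not change when $\beta$ is rescaled. By Theorem~\ref{thm:unique}, they
therefore depend only on $d$ and $X_*$. The three expectations are positive, and the
next proof shows that they are finite.

\begin{theorem}\label{thm:quadratic}
Suppose that $X\to X_*$ with $X\ge d+2$, that $y\to0$, and that $0\le\theta\le y$.
Then
\[
g\Big(\frac\Delta2+\big(y+(\gamma+o(1))\theta\big)g\Big)=\kappa+o(1).
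\]
In particular, $m(y)r(y)=(\kappa+o(1))\,y$ when $\theta=0$.
\end{theorem}
\begin{proof}
It suffices to prove this along a subsequence of any given subsequence. Let $s$ be as
in Lemma~\ref{lem:tight}. By that lemma and \eqref{eq:cavity}, the matrices $Q(0)/s$
are tight in the open cone of positive definite matrices. By \eqref{eq:sandwich} the
same holds for $Q(\theta)/s$. Pass to a subsequence along which $Q(\theta)/s$ converges
in law to a positive definite matrix $\tilde Q$, whose law is again rotation
invariant.

We have $s\to\infty$ and $s\theta\to0$. So if positive definite matrices $A$ converge
to a positive definite $\tilde A$, the Sherman--Morrison formula gives
\begin{equation}\label{eq:SM}
(A^{-1}+sJ)^{-1}\ \longrightarrow\
\tilde A-\frac{\tilde Axx^T\tilde A}{x^T\tilde Ax}\,.
\end{equation}
By \eqref{eq:M}, it follows that $sM(Q,x)\to xx^T/(x^T\tilde Qx)$ in law. Taking
limits in \eqref{eq:cavity} shows that $x^T\tilde Qx$ solves \eqref{eq:critical}. By
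Theorem~\ref{thm:unique}, after multiplying $s$ by a constant we may assume that
$x^T\tilde Qx\eqd\beta$. Then $\tilde Q\eqd\hat Q$, and \eqref{eq:cavity} and
\eqref{eq:SM} give the convergences in law
\[
\frac{\tr G}s\to\tr\hat G,\qquad
\frac{\tr(P\Gamma)}s\to\tr\hat\Gamma,\qquad
\frac s{1+x^TS_\theta x}\to\frac1{\beta+\beta'}\,.
\]
For the second of these we used $\hat\Gamma x=0$.

All three sequences are uniformly integrable. For the first, combine
\eqref{eq:sandwich} with the second bound in \eqref{eq:UIG}, taking $\tau=2/5$. The
second then follows from \eqref{eq:Gamma}. For the third, combine \eqref{eq:Stheta},
\eqref{eq:sandwich} and \eqref{eq:UIr}. So the expectations converge to finite limits.
As $z\to2d$, we obtain
\[
gr\to\kappa,\qquad \frac{z\,\E\tr(P\Gamma)}{2g}\to\gamma .
\]
Substituting into Lemma~\ref{lem:sumrule} completes the proof.
\end{proof}

\subsection{Vertices of degree $d+1$}
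Assume now that $\P(X_*=d+1)>0$ and $\theta=0$. Put $T=1/(ys)$, which tends to
infinity. We first show that the heavy tail of $\hat b$ extends to the scale $T$.

\begin{lemma}\label{lem:tail}
For every $\tau\in(\sigma/2,1/2)$ there is $c>0$ such that eventually
$\P(\hat b>cT)\ge cT^{-\tau}$.
\end{lemma}
\begin{proof}
For $\eta\in(0,1)$, let $\mathcal A$ be the event that $|x_0\cdot n_i|\ge\eta$ and
$|x_i\cdot n_i|\ge\eta$ for all $i\le d$. Recall that $\Lambda(\tau)>1$ and that
$\hat b$ is tight. So we can choose $\eta$ small, and then $t_0$ large, such that
eventually
\begin{equation}\label{eq:Lambda'}
d\,\P(Y=d)\;\P(\hat b\le\eta^2t_0)^{d-1}\;
\frac{\E[\,|f_1|^{2\tau};\mathcal A\,]}{(1+\eta)^{\tau}}\ \ge\ \Lambda'
\end{equation}
for some constant $\Lambda'>1$. Define
\[
\psi(t)=\big(\min(t,T)^\tau-t_0^\tau\big)_+,\qquad Z_i=\frac{f_i^2\,\hat b_i}{1+\eta}\,.
\]
Let $\mathcal E_i$ be the event that $Y=d$, that $\mathcal A$ holds, that
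$\hat b_i\le\eta^3T$, and that $\hat b_j\le\eta^2t_0$ for all $j\ne i$.

On $\mathcal E_i$ we have $ys\le\eta\,(x_i\cdot n_i)^2/\hat b_i$. So \eqref{eq:CS} with
$n=n_i$ shows that the right-hand side $\hat b_0$ of \eqref{eq:rescaled} is at least
$Z_i$. On this event we also have $Z_i\le T$, and $Z_j\le t_0$ for $j\neq i$. Hence at
most one term of the following sum is nonzero, and
\[
\psi(\hat b_0)\ \ge\ \sum_{i\le d}\mathbf 1_{\mathcal E_i}\,(Z_i^\tau-t_0^\tau)_+ .
\]
Take expectations, first over everything except $\hat b_i$. We use Jensen's inequality,
\eqref{eq:Lambda'}, and the fact that $d\,\P(Y=d)\le1$ eventually. This gives
\begin{align*}
\E\psi(\hat b)&\ge\E\big[(\Lambda'\hat b^\tau-t_0^\tau)_+;\ \hat b\le\eta^3T\big]\\
&\ge\Lambda'\,\E\big[\psi(\hat b);\ \hat b\le\eta^3T\big]
\ \ge\ \Lambda'\big(\E\psi(\hat b)-T^\tau\,\P(\hat b>\eta^3T)\big).
\end{align*}
Therefore $T^\tau\,\P(\hat b>\eta^3T)\ge(1-1/\Lambda')\,\E\psi(\hat b)$. Finally,
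$\liminf\E\psi(\hat b)>0$, because every subsequential limit of $\hat b$ has unbounded
support by Claim~\ref{clm:support}.
\end{proof}

\begin{theorem}\label{thm:power}
Suppose that $\P(X_*=d+1)>0$. As $X\to X_*$ and $y\to0$,
\[
m(y)\,r(y)^\sigma=y^{\sigma+o(1)} .
\]
\end{theorem}
\begin{proof}
By \eqref{eq:mr}, \eqref{eq:UIr} and tightness, $c\le sr\le C$. Since $y\le ys\le1$
eventually, it suffices to show that $m=(ys)^{\sigma+o(1)}$.

Let $\tau<\sigma/2$. Since $y\tr G\le d$ and $2\tau<1$, the first bound in
\eqref{eq:UIG} gives
\[
m=\E[y\tr G]\le C\,\E(y\tr G)^{2\tau}\le C(ys)^{2\tau}.
\]
Now let $\sigma/2<\tau<1/2$, and take $c$ from Lemma~\ref{lem:tail}. Suppose that the
root has degree $d+1$, and that its first two branches have compliance greater than
$csT=c/y$. If $n$ is a unit normal to the other $d-1$ directions, then
$n^TG^{-1}n\le y(1+2/c)$. Hence $y\tr G\ge(1+2/c)^{-1}$. By Lemma~\ref{lem:tail}, this
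event has probability at least $c^2\,\P(X=d+1)(ys)^{2\tau}$. So $m$ is at least a
constant multiple of $(ys)^{2\tau}$. Letting $\tau\to\sigma/2$ in both bounds completes
the proof.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{The scaling function}
For $\re w>0$, let
\[
g_\delta(w)=\frac{\sqrt{\delta^2/16+\kappa w}-\delta/4}{w}\,.
\]
For real $w>0$, this is the unique positive root $t$ of $wt^2+\delta t/2=\kappa$. It is
also the Stieltjes transform of $\nu_\delta$. Indeed,
\[
\int_{\lambda_\delta}^\infty\frac{\sqrt{t-\lambda_\delta}}{t(t+w)}\,dt
=\frac\pi w\Big(\sqrt{\lambda_\delta+w}-\sqrt{\lambda_\delta}\Big),
\]
and adding the atom gives $\int(t+w)^{-1}d\nu_\delta(t)=g_\delta(w)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $R=\max(2K,\gamma)$. On the convex domain
\[
\Omega=\{(u,v)\in\C^2:\ \re u>R|v|\},
\]
consider the functions
\[
F(u,v)=\eps\,\E\tr\big((\eps^2u+L+\eps^2vL^\perp)^{-1}\big)_{oo}\,,
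\]
one for each term of our sequence. At real points of $\Omega$ with $v\ge0$, apply
Theorem~\ref{thm:quadratic} with $y=\eps^2u$ and $\theta=\eps^2v$. It gives
\[
F\cdot\Big(\frac\delta2+o(1)+(u+\gamma v+o(1))F\Big)=\kappa+o(1).
\]
Since $F>0$ at these points, we conclude that
\begin{equation}\label{eq:Fconv}
F(u,v)\to g_\delta(u+\gamma v).
\end{equation}

We extend \eqref{eq:Fconv} to all of $\Omega$. For $(u,v)\in\Omega$, let
$u_0=\re u-2K|v|>0$, and put
\[
A=\eps^2u+L+\eps^2vL^\perp,\qquad B=\eps^2u_0+L .
\]
The real part of $A$ is at least $B$. So $A$ is invertible, and $F$ is analytic on
$\Omega$. For a vector $e$ and $f=A^{-1}e$,
\[
\langle f,Bf\rangle\le\re\langle f,Af\rangle\le|\langle f,e\rangle|
\le\langle f,Bf\rangle^{1/2}\langle e,B^{-1}e\rangle^{1/2}.
\]
Hence $|\langle e,A^{-1}e\rangle|\le\langle e,B^{-1}e\rangle$, and so
$|F(u,v)|\le F(u_0,0)$. The last quantity is decreasing in $u_0$, and it converges by
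\eqref{eq:Fconv}. Thus the functions $F$ are locally uniformly bounded on $\Omega$. The
function $g_\delta(u+\gamma v)$ is analytic on $\Omega$, and \eqref{eq:Fconv} holds on a
nonempty open subset of $\R^2$. By Montel's theorem and the identity theorem,
\eqref{eq:Fconv} holds locally uniformly on $\Omega$.

Define $\tilde\mu(E)=\eps^{-1}\mu_{X,p}(\eps^2E)$. These measures are supported in a
common half-line $[-C,\infty)$. For all sufficiently large real $u$, say $u\ge u_1>C$,
\[
\int\frac{d\tilde\mu(t)}{t+u}=F(u,-p/\eps^2)\ \longrightarrow\
g_\delta(u-\gamma\varrho)=\int\frac{d\nu_\delta(t)}{t-\gamma\varrho+u}\,.
\]
The measures $d\tilde\mu(t)/(t+u_1)$ therefore have bounded mass on the compact space
$[-C,\infty]$. Any subsequential limit integrates $(t+u_1)/(t+u)$ to
$g_\delta(u-\gamma\varrho)$. Letting $u\to\infty$ shows that the limit has no mass at
infinity. It is then determined by its Stieltjes transform. Hence $\tilde\mu$ converges
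vaguely to the translate of $\nu_\delta$ by $-\gamma\varrho$. As the supports are
uniformly bounded below, the distribution functions converge at continuity points.
\end{proof}

\subsection{The mean square displacement}
\begin{proof}[Proof of Theorem~\ref{thm:compliance}]
Fix $\eta\in(0,\kappa)$. Theorem~\ref{thm:quadratic} holds along every sequence. So there
are a neighborhood of $X_*$ and a number $y_0>0$ such that
\[
\big|m(y)r(y)/y-\kappa\big|\le\eta
\]
for all $y<y_0$ and all $X\ge d+2$ in this neighborhood. Fix such an $X$ with
$\Delta\ne0$, and let $y\downarrow0$. Then $m(y)\to m_0:=\mu_X(\{0\})$ and
$r(y)\to m_0+\Delta/2$. Both limits are nonnegative and their product is zero. Hence
$m_0=\max(-\Delta/2,0)$.

By \eqref{eq:mr}, the smaller of $m(y)$ and $r(y)$ equals $m(y)-m_0$, and the larger
tends to $|\Delta|/2$. By monotone convergence,
\[
\frac{m(y)-m_0}{y}\ \longrightarrow\ \int_{(0,\infty)}\frac{d\mu_X(\lambda)}{\lambda}\,.
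\]
So this integral, multiplied by $|\Delta|/2$, lies within $\eta$ of $\kappa$.
\end{proof}

\subsection{The anomalous exponent}
\begin{proof}[Proof of Theorem~\ref{thm:anomalous}]
Let $\rho=\sigma/(1+\sigma)$. The weighted geometric mean
$(mr^\sigma)^{1/(1+\sigma)}$ lies between $m$ and $r$, which differ by $|\Delta|/2$. So
Theorem~\ref{thm:power} gives
\begin{equation}\label{eq:mpower}
\big|m(y)-y^{\rho+o(1)}\big|\le|\Delta|/2 .
\end{equation}
Write $\mathcal N(\lambda)=\mu_X([0,\lambda])$. For all $\lambda,y>0$,
\begin{equation}\label{eq:tauber}
\mathcal N(\lambda)\le\Big(1+\frac\lambda y\Big)m(y),\qquad
m(y)\le\mathcal N(\lambda)+\frac{2y}{\lambda}\,m(\lambda).
\end{equation}
The second inequality holds because $y/(t+y)\le2y/(t+\lambda)$ for $t>\lambda$.

Suppose that $\lambda\downarrow0$ and $|\Delta|\le\lambda^{\rho+\eta}$ for a fixed
$\eta>0$. Then $m(\lambda)=\lambda^{\rho+o(1)}$ by \eqref{eq:mpower}, and so
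$\mathcal N(\lambda)\le\lambda^{\rho+o(1)}$. For the lower bound, fix $0<\eta'<\eta$ and
take $y=\lambda^{1+\eta'}$. As $\rho<1$,
\[
m(y)=\lambda^{\rho+\rho\eta'+o(1)},\qquad
\frac{2y}\lambda\,m(\lambda)=\lambda^{\rho+\eta'+o(1)}=o(m(y)).
\]
Hence $\mathcal N(\lambda)\ge\lambda^{\rho+\rho\eta'+o(1)}$ by \eqref{eq:tauber}. Letting
$\eta'\to0$ gives $\mathcal N(\lambda)=\lambda^{\rho+o(1)}$. With $\lambda=\omega^2$, this
is the second assertion of the theorem.

Now let $\Delta\ne0$ and $0<\eta<\rho$. Taking $\lambda=|\Delta|^{1/(\rho+\eta)}$ above, we
get $\mathcal N(\lambda)>|\Delta|$ eventually. Thus
$\omega_\times^2\le|\Delta|^{1/(\rho+\eta)}$. On the other hand, for
$y=|\Delta|^{1/(\rho-\eta)}$ the bound \eqref{eq:mpower} gives
$m(y)\le(\frac12+o(1))|\Delta|$. By \eqref{eq:tauber},
$\mathcal N(y/2)\le(\frac34+o(1))|\Delta|$, so $\omega_\times^2\ge y/2$ eventually. Since
$\eta$ is arbitrary, $\omega_\times=|\Delta|^{1/(2\rho)+o(1)}$.
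\end{proof}

\section{Discussion}\label{sec:discussion}
We end with some questions that our arguments do not answer.
\begin{enumerate}
\item Theorem~\ref{thm:main} concerns the integrated density of states. Does the density
converge pointwise above the edge? The theorem also says nothing about eigenvectors. Are
they extended above $(1+\eta)\omega_*$ and localized below $(1-\eta)\omega_*$ when
$\Delta$ is small?

\item Theorem~\ref{thm:anomalous} determines only exponents. We expect that
$mr^\sigma/y^\sigma$ converges to a positive constant. Together with \eqref{eq:mr}, this
would give a one-parameter family of scaling functions. It is also open how the critical
compression scales in this case.

\item We assumed bounded degrees. It would be good to include the Poisson ensembles of
\cite{BPPS,Pernici}. For compressed networks, this requires a substitute for the
boundedness of $L^\perp$ in the analytic continuation.

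\item Can the constants in \eqref{eq:constants} be evaluated for some $d$? A formal
large-$d$ computation with $X_*\equiv2d$, in which $\beta$ is treated as deterministic,
gives $\kappa\sim d^2/2$ and $\gamma\sim2d$. This agrees with the value
$p_c\sim\Delta^2/(16d^3)$ found in \cite{Pernici}.

\item The independence of the bond directions is what makes the recursion scalar. Do the
same laws hold when the directions come from random positions of the vertices? For actual
sphere packings, where the graph has short cycles and the contact forces must balance,
the scaling laws remain unproved.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BPPS}
F.~P.~C. Benetti, G.~Parisi, F.~Pietracaprina and G.~Sicuro,
\emph{Mean-field model for the density of states of jammed soft spheres},
Phys. Rev. E \textbf{97} (2018), 062157.

\bibitem{BL}
C.~Bordenave and M.~Lelarge,
\emph{Resolvent of large random graphs},
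Random Structures Algorithms \textbf{37} (2010), 332--352.

\bibitem{BLS}
C.~Bordenave, M.~Lelarge and J.~Salez,
\emph{The rank of diluted random graphs},
Ann. Probab. \textbf{39} (2011), 1097--1121.

\bibitem{Chen}
X.~Chen,
\emph{Existence, uniqueness, and asymptotic stability of traveling waves in nonlocal
evolution equations},
Adv. Differential Equations \textbf{2} (1997), 125--160.

\bibitem{CKMZ}
G.~M. Cicuta, J.~Krausser, R.~Milkus and A.~Zaccone,
\emph{Unifying model for random matrix theory in arbitrary space dimensions},
Phys. Rev. E \textbf{97} (2018), 032113.

\bibitem{DLDLW}
E.~DeGiuli, A.~Laversanne-Finot, G.~D\"uring, E.~Lerner and M.~Wyart,
\emph{Effects of coordination and pressure on sound attenuation, boson peak and
elasticity in amorphous solids},
Soft Matter \textbf{10} (2014), 5628--5644; arXiv:1401.6563.

\bibitem{DLW}
G.~D\"uring, E.~Lerner and M.~Wyart,
\emph{Phonon gap and localization lengths in floppy materials},
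Soft Matter \textbf{9} (2013), 146--154.

\bibitem{FPUZ}
S.~Franz, G.~Parisi, P.~Urbani and F.~Zamponi,
\emph{Universal spectrum of normal modes in low-temperature glasses},
Proc. Natl. Acad. Sci. USA \textbf{112} (2015), 14539--14544.

\bibitem{Goldie}
C.~M. Goldie,
\emph{Implicit renewal theory and tails of solutions of random equations},
Ann. Appl. Probab. \textbf{1} (1991), 126--166.

\bibitem{Kesten}
H.~Kesten,
\emph{Random difference equations and renewal theory for products of random matrices},
Acta Math. \textbf{131} (1973), 207--248.

\bibitem{Maxwell}
J.~C. Maxwell,
\emph{On the calculation of the equilibrium and stiffness of frames},
Philos. Mag. \textbf{27} (1864), 294--299.

\bibitem{OSLN}
C.~S. O'Hern, L.~E. Silbert, A.~J. Liu and S.~R. Nagel,
\emph{Jamming at zero temperature and zero applied stress: the epitome of disorder},
Phys. Rev. E \textbf{68} (2003), 011306.

\bibitem{Parisi}
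G.~Parisi,
\emph{Soft modes in jammed hard spheres (I): Mean field theory of the isostatic
transition}, arXiv:1401.4413 (2014).

\bibitem{Peled}
Y.~Peled,
\emph{On the $d$-rigidity phase transition in random graphs},
arXiv:2605.25711 (2026).

\bibitem{Pernici}
M.~Pernici,
\emph{A random matrix model for the density of states of jammed soft spheres with
applied stress}, arXiv:2404.07064 (2024).

\bibitem{PC}
M.~Pernici and G.~M. Cicuta,
\emph{Proof of a conjecture on the infinite dimension limit of a unifying model for
random matrix theory},
J. Stat. Phys. \textbf{175} (2019), 384--401.

\bibitem{SLN}
L.~E. Silbert, A.~J. Liu and S.~R. Nagel,
\emph{Vibrations and diverging length scales near the unjamming transition},
Phys. Rev. Lett. \textbf{95} (2005), 098301.

\bibitem{Wyart}
M.~Wyart,
\emph{Scaling of phononic transport with connectivity in amorphous solids},
Europhys. Lett. \textbf{89} (2010), 64001.

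\bibitem{WNW}
M.~Wyart, S.~R. Nagel and T.~A. Witten,
\emph{Geometric origin of excess low-frequency vibrational modes in weakly connected
amorphous solids},
Europhys. Lett. \textbf{72} (2005), 486--492.

\bibitem{WSNW}
M.~Wyart, L.~E. Silbert, S.~R. Nagel and T.~A. Witten,
\emph{Effects of compression on the vibrational modes of marginally jammed solids},
Phys. Rev. E \textbf{72} (2005), 051306.

\end{thebibliography}

\end{document}
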